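\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\LJ}{\mathbf{LJ}}
\newcommand{\JD}{\mathbf{J}*\mathbf{D}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Prog}[1]{\mathcal{P}(#1)}
\newcommand{\Lang}[1]{\mathcal{L}(#1)}
\newcommand{\Reg}{\mathcal{R}\mathsf{eg}}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\alphabet}{alph}
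\DeclareMathOperator{\cont}{cont}

\begin{document}
\title{The Regular Languages Recognised and Separated by Programs over Monoids
in $\J$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Programs over monoids in $\J$, the variety of the piecewise testable languages,
recognise more regular languages than one would expect. Grosshans conjectured
that they recognise exactly those that are both quasi-$\DA$ and quasi dot-depth
one.
First, we prove this conjecture. We show moreover that linear length always
suffices and that, as he also conjectured, these languages are the threshold
dot-depth one languages with positional modular counting.
Second, we extend the result from recognition to separation: whenever programs
of any length over a monoid in $\J$ separate two regular languages, so does a
regular language of this class, and it is decidable whether this happens.
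Finally, we show that regularity cannot be dropped: there is a language
recognised by polynomial-length programs both over $\DA$ and over dot-depth one
semigroups, but by no sequence of programs over a monoid in $\J$.
\end{abstract}

\section{Introduction}

A program over a finite monoid $M$ queries the letters of its input in a fixed
order, possibly several times each, turns every answer into an element of $M$,
and accepts or rejects according to the product of these elements. Following
Barrington's theorem~\cite{Barrington}, Barrington and Th\'erien~\cite{BT} showed
that $\mathsf{NC^1}$, $\mathsf{ACC^0}$ and $\mathsf{AC^0}$ are all of the form
$\Prog{\V}$, the class of languages recognised by polynomial-length programs
over monoids from a variety $\V$. Such a class is determined by the regular
languages it contains~\cite{McPT}, so the basic question about it is to describe
$\Prog{\V} \cap \Reg$.

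The answer is known for two close relatives of the variety $\J$ of
$\mathcal{J}$-trivial monoids. Maciel, P\'eladeau and Th\'erien~\cite{MPT} gave it
for the variety $\JD$ of dot-depth one semigroups, and Grosshans, McKenzie and
Segoufin~\cite{GMS} for the variety $\DA$. In both cases one obtains the class
$\Lang{\Q\V}$ of quasi-$\V$ languages. The variety $\J$ is contained in these
two, but does not follow the same rule: the language $(a+b)^*ac^+$ is in
$\Prog{\J}$ and is not quasi-$\J$. Describing $\Prog{\J} \cap \Reg$ is left as
an open problem in~\cite{GMS}.

The closest earlier work is that of Grosshans~\cite{G20,G}. He introduced
threshold dot-depth one languages and proved that they belong to $\Prog{\J}$.
Using a theorem of Costa~\cite{Costa}, he identified them as the dot-depth one
languages whose syntactic monoid is in $\DA$. He conjectured that
\begin{equation}
\label{eq:conjecture}
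\Prog{\J} \cap \Reg = \Lang{\Q\DA} \cap \Lang{\Q(\JD)}
\end{equation}
and that this class is obtained by adding positional modular counting to
threshold dot-depth one languages, and he suggested the finite category methods
of~\cite{DP14} for the missing step. Even the inclusion
$\Lang{\Q\J} \subseteq \Prog{\J}$ is left open in~\cite{G}. Note that one cannot
simply apply his theorem to an alphabet of blocks of letters, because an
instruction reads only one letter.

We prove three results.
The first (Theorem~\ref{thm:main}) establishes both parts of the conjecture,
with programs of linear length. The proof is direct and uses neither categories
nor Costa's theorem.

The second (Theorem~\ref{thm:separation}) concerns programs that only have to
accept one regular language and reject another, and may behave arbitrarily on
all remaining words. The language they recognise need not be regular, so that
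neither~\eqref{eq:conjecture} nor the characterisations in~\cite{MPT,GMS} apply
to it. We show that it can nevertheless always be replaced by a threshold
dot-depth one language with positional modular counting. As a consequence,
separability of regular languages by the non-uniform class $\Prog{\J}$ is
decidable.

Equation~\eqref{eq:conjecture} says that $\Prog{\J}$ and
$\Prog{\DA} \cap \Prog{\JD}$ contain the same regular languages, which suggests
that these two classes might be equal. Our third result
(Theorem~\ref{thm:strict}) is that they are not.

\paragraph{Organisation of the paper.}
Section~\ref{sec:prelim} fixes the notation and states the results we rely on.
Section~\ref{sec:regular} proves the conjecture. Section~\ref{sec:separation}
treats separation and Section~\ref{sec:nonregular} non-regular languages.
Section~\ref{sec:conclusion} lists some remaining questions.

\section{Preliminaries}
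\label{sec:prelim}

\subsection{Words, varieties and programs}

We refer to~\cite{Pin} for the basics of algebraic automata theory.

\paragraph{General notations.}
We write $[n] = \{1, \ldots, n\}$ and $(i,j] = \{i+1, \ldots, j\}$. The $i$-th
letter of a word $w$ is $w[i]$, its set of letters is $\alphabet(w)$, and the
empty word is $\eps$. We write $x \sub w$ when $x$ is a \emph{subword}, that is a
subsequence, of $w$. An \emph{occurrence} of $x$ is an increasing sequence of
positions of $w$ spelling $x$. A \emph{factor} is a contiguous subword. We write
$u \sim_k v$ when $u$ and $v$ have the same subwords of length at most $k$.

\paragraph{Varieties.}
In a finite semigroup, $x^\omega$ is the idempotent power of $x$. The variety
$\J$ is defined by the identities $(xy)^\omega = (xy)^\omega x = y(xy)^\omega$
and the variety $\DA$ by $(xy)^\omega = (xy)^\omega x (xy)^\omega$. We also say
that a finite semigroup is in $\DA$ when it satisfies the latter identity. A
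finite semigroup $S$ is in $\LJ$ when $eSe \in \J$ for every idempotent $e$ of
$S$. The variety of semigroups $\JD$ corresponds to the dot-depth one languages,
the Boolean combinations of languages $u\Sigma^*$, $\Sigma^*u$ and
$\Sigma^* u_1 \Sigma^* \cdots u_k \Sigma^*$. It is contained in
$\LJ$~\cite{Tilson}.

\paragraph{Quasi-$\V$ languages.}
Let $\varphi\colon \Sigma^* \to M$ be a morphism into a finite monoid. Its
\emph{stability index} is the least $s \geq 1$ such that
$\varphi(\Sigma^s) = \varphi(\Sigma^{2s})$. Its \emph{stable semigroup} is
$S = \varphi(\Sigma^s)$ and its \emph{stable monoid} is $S \cup \{1\}$. Every
word whose length is a positive multiple of $s$ has its image in $S$. For $\V$ a
variety of monoids or of semigroups, $\Lang{\Q\V}$ is the class of regular
languages whose syntactic morphism has its stable monoid or semigroup,
respectively, in $\V$.

\paragraph{Programs.}
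For an alphabet $\Delta$, a \emph{$\Delta$-program on $\Sigma^n$} is a sequence
$\Psi = (i_1,f_1) \cdots (i_l,f_l)$ of instructions, with $i_j \in [n]$ and
$f_j\colon \Sigma \to \Delta$. Its length is $l$, its $j$-th instruction
\emph{queries} position $i_j$, and its output on $w \in \Sigma^n$ is the word
$\Psi(w) = f_1(w[i_1]) \cdots f_l(w[i_l])$. When $\Delta$ is a finite monoid or
semigroup, we speak of a \emph{program over} it. A sequence of such programs, one
for each $n$, \emph{recognises} $L$ if for each $n$ the membership in $L$ of a
word of length $n$ depends only on the product of the output. We denote by
$\Prog{\V}$ the class of languages recognised in polynomial length over some
member of $\V$, and by $\Prog{\V,n}$ the class of those recognised in length
$O(n)$.

\subsection{The variety \texorpdfstring{$\J$}{J} and threshold dot-depth one
languages}

By Simon's theorem~\cite{Simon}, all quotients $\Delta^*/{\sim_k}$ are in $\J$,
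and for each monoid in $\J$ there is a $k$ such that $\sim_k$-equivalent
sequences of its elements have the same product. We use this in the following
form.

\begin{proposition}
\label{ptn:simon}
A language $L$ is recognised by a sequence of programs of length $l(n)$ over a
monoid in $\J$ if and only if there are an alphabet $\Delta$, an integer
$k \geq 1$ and $\Delta$-programs $\Psi_n$ of length $l(n)$ such that, for each
$n$, membership of $w \in \Sigma^n$ in $L$ depends only on the $\sim_k$-class of
$\Psi_n(w)$.
\end{proposition}

Concatenating programs with disjoint output alphabets shows that $\Prog{\J,n}$
is closed under Boolean operations.

For $u \in \Sigma^+$ and $l \geq 1$, let $[u]_l$ be the set of words that have
$u$ as a factor or $u^l$ as a subword. A \emph{threshold dot-depth one
language}~\cite{G} is a Boolean combination of languages $u\Sigma^*$,
$\Sigma^*u$ and $[u_1]_l \cdots [u_k]_l$.

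Given a modulus $s \geq 1$, we set $\Gamma = \Sigma \times \Z/s\Z$, and for
$w \in \Sigma^*$ we let $\widehat{w} \in \Gamma^*$ be the word whose $i$-th
letter is $(w[i], i \bmod s)$. A language is \emph{modular threshold dot-depth
one} if it equals $\{w \in \Sigma^* \mid \widehat{w} \in K\}$ for some $s$ and
some threshold dot-depth one language $K \subseteq \Gamma^*$.

\begin{theorem}
\label{thm:known}
The following hold.
\begin{enumerate}
\item[(a)] $\Prog{\J} \cap \Reg \subseteq \Lang{\Q\DA} \cap \Lang{\Q(\JD)}$
{\upshape(\cite{GMS} and~\cite{MPT}; see~\cite[Section~4.1]{G})}.
\item[(b)] $\Prog{\J}$ contains all threshold dot-depth one languages
{\upshape\cite[Section~4.2]{G}}.
\end{enumerate}
\end{theorem}

\section{Regular Languages in \texorpdfstring{$\Prog{\J}$}{P(J)}}
\label{sec:regular}

This section is devoted to the following theorem.

\begin{theorem}
\label{thm:main}
For a regular language $L$, the following are equivalent.
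\begin{enumerate}
\item[(1)] $L \in \Prog{\J}$.
\item[(2)] $L \in \Prog{\J,n}$.
\item[(3)] $L \in \Lang{\Q\DA} \cap \Lang{\Q(\JD)}$.
\item[(4)] The stable semigroup of the syntactic morphism of $L$ is in $\DA$ and
in $\LJ$.
\item[(5)] $L$ is modular threshold dot-depth one.
\end{enumerate}
\end{theorem}

We first single out some tests that programs over $\J$ can perform. We then
describe how two words can differ when they pass the same tests. Finally, we show
that under condition~(4) the syntactic morphism does not see these differences.

\subsection{Threshold tests}

\begin{definition}
For $x, x' \in \Gamma^*$ and $y \in \Gamma^+$, let $F(x,y,x')$ be the set of words
$w \in \Gamma^*$ such that $xy^2x' \sub w$, or such that $w = w'yw''$ with
$x \sub w'$ and $x' \sub w''$.
A \emph{$k$-test} is a language $F(x,y,x')$ with $|xyx'| \leq k$, or a language
$y\Gamma^*$ or $\Gamma^*y$ with $1 \leq |y| \leq k$. We write $u \approx_k v$ when
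$u$ and $v$ belong to the same $k$-tests.
\end{definition}

The language $F(x,y,x')$ is the product of the languages $[a]_2$ for the
successive letters $a$ of $x$, of $[y]_2$, and of the $[a]_2$ for the letters of
$x'$. So all tests are threshold dot-depth one. Taking for $y$ a single letter
shows that $u \approx_k v$ implies $u \sim_k v$.

The next proof is a simplified form of the ``feedback-sweeping'' technique
of~\cite{GMS,G}: it is enough to cut the input into blocks and to read each block
three times.

\begin{lemma}
\label{lem:tests}
If $K \subseteq \Gamma^*$ is a union of $\approx_k$-classes, then
$\{w \in \Sigma^* \mid \widehat{w} \in K\}$ is modular threshold dot-depth one and
belongs to $\Prog{\J,n}$.
\end{lemma}

\begin{proof}
The language $K$ is a Boolean combination of tests, which gives the first
assertion. An instruction knows the position it queries, so for the second it
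suffices to show that each test is in $\Prog{\J,n}$. For $y\Gamma^*$ and
$\Gamma^*y$, output the first or the last $|y|$ letters.

Consider $F(x,y,x')$ and let $\ell = |y|$. For $r \in [\ell]$, cut the input
before every position congruent to $r$ modulo $\ell$. This gives blocks of length
at most $\ell$. The program $\Psi_r$ goes through the blocks from left to right
and outputs each of them three times in a row, in colours $1$, $2$ and $3$. It
has length $3n$. Writing colours as superscripts, let
\[
t = (xy)^{(1)}\, y^{(2)}\, (yx')^{(3)} .
\]
We claim that $w \in F(x,y,x')$ if and only if $xy^2x' \sub w$ or
$t \sub \Psi_r(w)$ for some $r$. The lemma then follows from
Proposition~\ref{ptn:simon}.

If $w = w'yw''$ with $x \sub w'$ and $x' \sub w''$, then $t \sub \Psi_r(w)$ for
the $r$ that makes this factor $y$ a block. Conversely, take an occurrence of $t$
in $\Psi_r(w)$. Say its part of colour $1$ ends in block $i$ and its part of
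colour $3$ starts in block $i' \geq i$. If $i < i'$, then $xy^2x' \sub w$. If
$i = i'$, then $y$ is a subword of block $i$, so this block equals $y$. Thus
$w = w'yw''$ with $xy \sub w'y$ and $yx' \sub yw''$, whence $x \sub w'$ and
$x' \sub w''$.
\end{proof}

\subsection{Words that pass the same tests}

Fix integers $s, p \geq 1$. A \emph{loop} is a word of $\Sigma^*$ whose length is
a multiple of $s$. Its \emph{content} is
$\cont(w) = \alphabet(\widehat{w}) \subseteq \Gamma$. The content of a product of
loops is the union of their contents. For $\emptyset \neq A \subseteq \Gamma$, a
loop is \emph{$A$-full} if it is a product of $p$ loops of content exactly $A$.

\begin{definition}
\label{def:twins}
Two loops $U$ and $V$ are \emph{$(s,p)$-twins} if, for some $q \geq 1$ and some
non-empty $A_1, \ldots, A_q \subseteq \Gamma$, they can be written
\[
U = z_0 \alpha_1 z_1 \cdots \alpha_q z_q , \qquad
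V = z'_0 \alpha'_1 z'_1 \cdots \alpha'_q z'_q ,
\]
where
\begin{itemize}
\item all $z_j$ and $z'_j$ have length $ps$, and $z_0 = z'_0$ and $z_q = z'_q$;
\item for each $j \in [q]$, the loops $\alpha_j$ and $\alpha'_j$ are $A_j$-full,
and the contents of $z_{j-1}, z'_{j-1}, z_j, z'_j$ are included in $A_j$.
\end{itemize}
\end{definition}

The following proposition will be used both here and in
Section~\ref{sec:separation}.

\begin{proposition}
\label{ptn:twins}
From $\Sigma$, $s$ and $p$ one can compute $k$ such that any
$u, v \in \Sigma^*$ with $\widehat{u} \approx_k \widehat{v}$ can be written
\[
u = y_0 U_1 y_1 \cdots U_r y_r , \qquad v = y_0 V_1 y_1 \cdots V_r y_r ,
\]
where $r \geq 0$ and $U_i$ and $V_i$ are $(s,p)$-twins for each $i \in [r]$.
\end{proposition}

The first two steps of the proof only use subwords. They are a version of the
template argument of Place, van Rooijen and Zeitoun~\cite{PRZ}, whose algebraic
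counterpart is Almeida's description of the implicit operations on
$\J$~\cite{Almeida91}. The distinction between two kinds of boundaries in the
third step is modelled on Costa's description of the languages of
$\DA \cap \LJ$~\cite{Costa}.

\begin{proof}
Set $\lambda = (p+1)(s+1)$, $Q = 3\lambda + 4$ and $k = |\Gamma| Q^{|\Gamma|+1}$.
Call a word over $\Gamma$ \emph{$j$-rich} if it is a product of $j$ non-empty
words with the same alphabet, its \emph{rounds}.

\paragraph{Factorising $\widehat{u}$.}
A word $w$ with $c$ distinct letters is a product of at most $Q^c - 1$
\emph{pieces}, each of which is a letter or a $Q$-rich word. This is clear if
$c = 0$ or if $w$ is $Q$-rich. Otherwise, repeatedly removing the shortest prefix
with alphabet $\alphabet(w)$ gives $w = w_1a_1 \cdots w_ja_jw_{j+1}$, where
$j < Q$, the $a_i$ are letters and each $w_i$ has fewer than $c$ distinct letters.
By induction, $Q(Q^{c-1}-1) + Q - 1 = Q^c - 1$ pieces suffice.

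Take such a factorisation $\widehat{u} = u_1 \cdots u_m$ with $m$ minimal, so that
$m < Q^{|\Gamma|}$, and let $B_i = \alphabet(u_i)$. Call the index $i$ \emph{rich}
if $u_i$ is not a letter. We have
\begin{equation}
\label{eq:reduced}
B_j \not\subseteq B_i \quad \text{whenever $i$ is rich and $|i-j| = 1$,}
\end{equation}
since otherwise the two pieces could be merged. Let $I_i = B_i^*$ if $i$ is rich
and $I_i = \{\eps, u_i\}$ otherwise.

\begin{claim}
\label{clm:progress}
If $w_j \in I_j$ and $\alphabet(x_j) = B_j$ for all $j \in [i]$, then
$x_1 \cdots x_i$ is not a subword of $w_1 \cdots w_{i-1}$. The mirror statement,
for the indices from $i$ to $m$, holds as well.
\end{claim}

This is clear for $i = 1$. Suppose that it holds for $i$ and that
$x_1 \cdots x_{i+1} \sub w_1 \cdots w_i$. Then the last letter of $x_i$ and all of
$x_{i+1}$ fall in $w_i$. This is impossible if $|w_i| \leq 1$, and it
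contradicts~\eqref{eq:reduced} if $i$ is rich. The claim follows.

\paragraph{Transferring the factorisation to $\widehat{v}$.}
Every word $w \notin I_1 \cdots I_m$ has a subword outside $I_1 \cdots I_m$ that
has length at most $m+1$ and starts with the first letter of $w$. We check this by
induction on the number $m$ of factors, the case $m = 0$ being clear. Write
$w = w'w''$, where $w'$ is the longest prefix in $I_1$. Then
$w'' \notin I_2 \cdots I_m$; let $x$ be the subword of $w''$ given by induction.
If $w' = \eps$, then $x$ has no non-empty prefix in $I_1$, so $x$ is suitable.
Otherwise, the only prefixes of $w[1]x$ in $I_1$ are $\eps$ and $w[1]$. As
$I_2 \cdots I_m$ is closed under subwords, $w[1]x$ is suitable.

All subwords of $\widehat{u}$ are in $I_1 \cdots I_m$, and
$\widehat{u} \sim_k \widehat{v}$. Hence $\widehat{v} = v_1 \cdots v_m$ with
$v_i \in I_i$.

Now form a subword $t = t_1 \cdots t_m$ of $\widehat{u}$ as follows. If $u_i$ is a
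letter, $t_i = u_i$. If $i$ is rich, $t_i = t_{i,1} \cdots t_{i,Q}$, where
$t_{i,j}$ retains one copy of each letter from the $j$-th round of $u_i$. As
$|t| \leq k$, there is an occurrence of $t$ in $\widehat{v}$. If $u_i$ is a
letter, Claim~\ref{clm:progress} shows that $t_i$ falls after $v_1 \cdots v_{i-1}$
and before $v_{i+1} \cdots v_m$, so $v_i = u_i$. If $i$ is rich, it shows that
$t_{i,1}$ ends after $v_1 \cdots v_{i-1}$ and that $t_{i,Q}$ starts before
$v_{i+1} \cdots v_m$, so $t_{i,2} \cdots t_{i,Q-1} \sub v_i$.

Thus, for rich $i$, both $u_i$ and $v_i$ are $(3\lambda+2)$-rich with alphabet
$B_i$. From now on, rounds refer to factorisations into $3\lambda+2$ rounds, and
the roles of the two words are symmetric. If no index is rich, then $u = v$ and we
take $r = 0$. So we assume that some index is rich.

\paragraph{Comparing the boundaries.}
A \emph{boundary} is a pair of rich indices $i < j$ with no rich index between
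them. Let $c = u_{i+1} \cdots u_{j-1} = v_{i+1} \cdots v_{j-1}$. We define the
\emph{core} of $\widehat{u}$ at this boundary.
\begin{itemize}
\item If $c \neq \eps$, the core is $c$. By~\eqref{eq:reduced}, its first letter
is not in $B_i$ and its last letter is not in $B_j$.
\item If $c = \eps$, then $B_i$ and $B_j$ are incomparable. The core is the factor
$aob$ running from the last letter $a$ of $u_i$ outside $B_j$ to the first letter
$b$ of $u_j$ outside $B_i$. Here $o \in (B_i \cap B_j)^*$.
\end{itemize}
The core meets at most the last round of $u_i$ and the first round of $u_j$. The
core of $\widehat{v}$ is defined in the same way. The boundary is \emph{loose} if
$c = \eps$ and $|o| \geq \lambda$ in both words, and \emph{tight} otherwise.

\begin{claim}
\label{clm:tight}
At a tight boundary, the core extended by $\lambda$ letters on each side is the
same word in $\widehat{u}$ and in $\widehat{v}$.
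\end{claim}

By symmetry, we may assume that the core of $\widehat{u}$ has length at most
$\max(m, \lambda+1)$. Let $y$ be this core extended by $\lambda$ letters on each
side. It is a factor of $u_icu_j$ that avoids the first round of $u_i$ and the last
round of $u_j$. Let $x$ retain one copy of each letter from each of
$u_1, \ldots, u_{i-1}$ and from the first round of $u_i$. Define $x'$ symmetrically
from the last round of $u_j$ and $u_{j+1}, \ldots, u_m$. Then
$\widehat{u} \in F(x,y,x')$ and $|xyx'| \leq m|\Gamma| + m + Q \leq k$, so
$\widehat{v} \in F(x,y,x')$. By Claim~\ref{clm:progress}, the word $v_icv_j$ has
$y^2$ as a subword or $y$ as a factor.

If $c \neq \eps$, an occurrence of $c$ in $v_icv_j$ can neither start in $v_i$ nor
end in $v_j$, so the core is the only occurrence. If $c = \eps$, then within
$v_iv_j$ the letter $a$ appears only in $v_i$ and the letter $b$ only in $v_j$. So
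$ba$ is not a subword of $v_iv_j$, and a factor equal to $aob$ is necessarily the
core of $\widehat{v}$. In both cases $y^2$ is not a subword of $v_icv_j$. Hence $y$
is a factor, and it is the extended core of $\widehat{v}$. This proves the claim.

The prefix and suffix tests of length at most $m + \lambda$ give the same
conclusion at the two ends. The first $\lambda$ letters of the first rich piece are
the same in both words, and so are the last $\lambda$ letters of the last rich
piece.

\paragraph{Cutting out the twins.}
Every factor of length at least $\lambda$ of $\widehat{u}$ or $\widehat{v}$
contains a factor of length $ps$ that starts at a position congruent to $1$ modulo
$s$. We \emph{mark} one such factor in each of the following places:
\begin{itemize}
\item in the first $\lambda$ letters of the first rich piece, and in the last
$\lambda$ letters of the last one;
\item at each tight boundary, in the $\lambda$ letters before the core, and in the
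$\lambda$ letters after it;
\item at each loose boundary, in $o$.
\end{itemize}
In the first two cases we make the same choice in both words. This is possible by
the previous step, the residues being part of the letters.

Each rich piece $u_i$ now has a left mark and a right mark, a mark at a loose
boundary being shared by two pieces. These two marks and the factor between them
are words over $B_i$. That factor contains all rounds of $u_i$ except at most
$\lambda+1$ at each end, so it contains at least $\lambda \geq p(s+1)$ rounds. Any
$s$ consecutive rounds contain a position divisible by $s$. Hence the corresponding
factor of $u$ can be cut into $p$ loops each covering a whole round, so it is
$B_i$-full. The same holds for $v_i$.

Consider a maximal sequence of rich pieces linked by loose boundaries. The factors
of $u$ and $v$ that run from its first mark to its last mark, both included, are
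twins, the marks being the $z_j$ and $z'_j$. Outside these factors $u$ and $v$
coincide, by Claim~\ref{clm:tight} and its analogue at the two ends.
\end{proof}

\subsection{Twins have the same image}

We shall repeatedly use the following pumping fact. Let
$\varphi\colon \Sigma^* \to M$ be a morphism into a finite monoid, and let $w$ be a
product of at least $|M|$ loops. Two of the first $|M|+1$ partial products have the
same image. So $w = \mu\gamma\nu$, where $\mu$, $\gamma$ and $\nu$ are products of
consecutive loops of the factorisation, $\gamma$ consists of at least one and at
most $|M|$ of them, and
\begin{equation}
\label{eq:pump}
\varphi(\mu\gamma^i\nu) = \varphi(w) \quad \text{for all $i \geq 0$.}
\end{equation}

In the rest of this subsection, $s$ is the stability index of $\varphi$ and $S$ is
its stable semigroup. The next lemma is a known consequence of the locality of
$\DA$ (see~\cite{Almeida96,DP13}). We include a short proof.

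\begin{lemma}
\label{lem:absorb}
Assume $S \in \DA$. Let $\gamma$ be a non-empty loop such that
$g = \varphi(\gamma)$ is idempotent, and let $y$ be a loop with
$\cont(y) \subseteq \cont(\gamma)$. Then $g\varphi(y)g = g$.
\end{lemma}

\begin{proof}
We write words for their images. Let $a,b,c,d \in \Sigma^*$ be such that $ab$ and
$cd$ are loops and $|a| \equiv |c| \pmod s$. We first show that
\begin{equation}
\label{eq:cross}
gabg = g \ \text{ and } \ gcdg = g \quad \text{imply} \quad gcbg = g .
\end{equation}
The elements $bgc$ and $dga$ are in $S$. Their product is $f = bga$, which is
idempotent. The identity of $\DA$ gives $f(bgc)f = f$, that is $bgcbga = bga$.
Multiplying by $ga$ on the left and by $bg$ on the right yields $gcbg = g$.

Let $n = |y|$. For each $i \in [n]$, write $\gamma = \gamma_i\, y[i]\, \gamma'_i$
with $|\gamma_i| \equiv i-1 \pmod s$, and set $\gamma_{n+1} = \eps$. Then
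$g\gamma_i\, y[i] \cdots y[n]\, g = g$ for $i = n+1, n, \ldots, 1$. Indeed, this is
trivial for $i = n+1$, and one passes from $i+1$ to $i$ by~\eqref{eq:cross} with
$a = \gamma_{i+1}$, $b = y[i+1] \cdots y[n]$, $c = \gamma_i\, y[i]$ and
$d = \gamma'_i$. A last application, with $a = \gamma_1$, $b = y$ and
$c = d = \eps$, gives $gyg = g$.
\end{proof}

\begin{proposition}
\label{ptn:image}
Assume that $S$ is in $\DA$ and in $\LJ$, and that $p \geq |M|$. If $U$ and $V$ are
$(s,p)$-twins, then $\varphi(U) = \varphi(V)$.
\end{proposition}

\begin{proof}
For non-empty $A \subseteq \Gamma$, let $S_A$ be the monoid of the images of the
loops of content included in $A$. Let $E_A$ be the set of idempotents that are
images of loops of content exactly $A$, and let $K_A = S_AE_AS_A$. This is an ideal
of $S_A$ contained in $S$. By~\eqref{eq:pump}, it contains the image of every
$A$-full loop. For $x, x' \in K_A$ and $y \in S_A$ we have
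\begin{equation}
\label{eq:band}
xyx = x \qquad \text{and} \qquad xyx' = xx' .
\end{equation}
The first equality follows from Lemma~\ref{lem:absorb} by writing $x = agb$ with
$g \in E_A$ and $a,b \in S_A$. The second follows from the first, as
$xyx' = xy(x'xx') = (xyx'x)x' = xx'$.

Next, for all idempotents $e, f \in S \cap S_A$ and all $x, x' \in K_A$,
\begin{equation}
\label{eq:middle}
exf = ex'f .
\end{equation}
Indeed, by~\eqref{eq:band} the elements $a = exe$ and $b = ex'e$ satisfy $aba = a$
and $bab = b$. They lie in $eSe \in \J$, so $a = (ab)^\omega a = b(ab)^\omega = b$.
Likewise $fxf = fx'f$. Using~\eqref{eq:band} again,
\[
exf = (exf)^2 = (ex)(fe)(xf) = (ex)(ef)(xf) = (exe)(fxf) ,
\]
and the same holds for $x'$. This proves~\eqref{eq:middle}.

Now take $U$ and $V$ as in Definition~\ref{def:twins}. By~\eqref{eq:pump}, we can
write $\varphi(z_j) = a_je_jb_j$, where $e_j$ is an idempotent of $S$ and all three
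elements are images of loops of content included in $\cont(z_j)$. Write similarly
$\varphi(z'_j) = a'_je'_jb'_j$, with the same choices as for $z_j$ when
$j \in \{0,q\}$. For $j \in [q]$, the elements
\[
x_j = b_{j-1}\varphi(\alpha_j)a_j , \qquad
x'_j = b'_{j-1}\varphi(\alpha'_j)a'_j , \qquad
X_j = e'_{j-1}x'_je'_j
\]
are in $K_{A_j}$. We have $\varphi(V) = a_0X_1 \cdots X_qb_q$ and,
by~\eqref{eq:middle},
\[
\varphi(U) = a_0e_0x_1e_1 \cdots x_qe_qb_q = a_0e_0X_1e_1 \cdots X_qe_qb_q .
\]
It remains to erase the $e_j$. We have $e_0X_1 = X_1$ and $X_qe_q = X_q$. For
$0 < j < q$, equation~\eqref{eq:middle} gives
$X_je_je'_j = e'_{j-1}(x'_je'_je_j)e'_j = X_j$. Since $X_{j+1} = e'_jX_{j+1}$, it
follows that $X_je_jX_{j+1} = X_jX_{j+1}$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume~(4). Let $\varphi\colon \Sigma^* \to M$ be the syntactic morphism of $L$,
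let $s$ be its stability index, let $p = |M|$, and let $k$ be given by
Proposition~\ref{ptn:twins}. By Propositions~\ref{ptn:twins} and~\ref{ptn:image},
$\widehat{u} \approx_k \widehat{v}$ implies $\varphi(u) = \varphi(v)$. So
$L = \{w \mid \widehat{w} \in K\}$ for a union $K$ of $\approx_k$-classes, and
Lemma~\ref{lem:tests} gives~(2) and~(5).

Clearly (2) implies~(1). Since instructions know the positions they query, (5)
implies~(1) by Theorem~\ref{thm:known}(b). Finally, (1) implies~(3) by
Theorem~\ref{thm:known}(a), and (3) implies~(4) because $\JD \subseteq \LJ$.
\end{proof}

Linear length cannot be improved in general, since a program for
$(a+b)^*a(a+b)^*$ has to query every position. Condition~(4) is decidable, and it
holds when the stable monoid is in $\J$. This gives the following.

\begin{corollary}
We have $\Lang{\Q\J} \subseteq \Prog{\J,n}$. It is decidable whether a given
regular language is in $\Prog{\J}$.
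\end{corollary}

\section{Separation of Regular Languages}
\label{sec:separation}

A language \emph{separates} $L_1$ from $L_2$ if it contains $L_1$ and is disjoint
from $L_2$. Separation has been studied for classes of regular languages, for
instance in~\cite{PRZ} for piecewise testable languages and in~\cite{PRW} for
logics with modular predicates. Here the separators are arbitrary languages
recognised by programs.

\begin{theorem}
\label{thm:separation}
For regular languages $L_1, L_2 \subseteq \Sigma^*$, the following are equivalent.
\begin{enumerate}
\item[(1)] $L_1$ is separated from $L_2$ by a language recognised by a sequence of
programs, of any length, over a monoid in $\J$.
\item[(2)] $L_1$ is separated from $L_2$ by a modular threshold dot-depth one
language.
\end{enumerate}
These conditions are decidable, and a separator as in~(2) can be computed when they
hold.
\end{theorem}

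Fix a morphism $\varphi\colon \Sigma^* \to M$ into a finite monoid that recognises
both languages. Throughout this section,
\[
s = (2^{|M|})! \qquad \text{and} \qquad p = |M|! \,.
\]
As $M$ is arbitrary, twins may have different images. We show that programs
nevertheless cannot tell these images apart, in the following sense.

\begin{definition}
A pair $(a,b) \in M^2$ is \emph{confusable} if for every alphabet $\Delta$ and
every $k \geq 1$ there is $n \geq 1$ with the following property. For every
$\Delta$-program $\Psi$ on $\Sigma^n$, there are $u, v \in \Sigma^n$ such that
$\varphi(u) = a$, $\varphi(v) = b$ and $\Psi(u) \sim_k \Psi(v)$.
\end{definition}

\subsection{Three lemmas}

\begin{lemma}
\label{lem:product}
For $y \in \Sigma^+$, the pair $(\varphi(y),\varphi(y))$ is confusable. If $(a,b)$
and $(a',b')$ are confusable, then so is $(aa',bb')$.
\end{lemma}

\begin{proof}
The first assertion is trivial. For the second, fix $\Delta$ and $k$. Let $n$ be a
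length suitable for $(a,b)$, $\Delta$ and $k$. Let $n'$ be suitable for $(a',b')$,
the alphabet $\Delta \times \Sigma^n$ and $k$. Let $\Psi$ be a $\Delta$-program on
$\Sigma^{n+n'}$.

For each $x \in \Sigma^n$, the map $x' \mapsto \Psi(xx')$ is computed by a program
on $\Sigma^{n'}$, some of whose instructions are constant. Tag its output letters
with $x$, and concatenate these programs over all $x$. The choice of $n'$ gives
$u', v' \in \Sigma^{n'}$ with images $a', b'$ such that
$\Psi(xu') \sim_k \Psi(xv')$ for all $x$. The choice of $n$, applied to
$x \mapsto \Psi(xu')$, gives $u, v \in \Sigma^n$ with images $a, b$ such that
$\Psi(uu') \sim_k \Psi(vu')$. Hence $\Psi(uu') \sim_k \Psi(vv')$.
\end{proof}

The second lemma lets us assemble an occurrence of a subword from several given
ones, taking each letter from a different occurrence. It is used again in
Section~\ref{sec:nonregular}.

\begin{lemma}
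\label{lem:exchange}
Any family of $\ell+1$ strictly increasing integer sequences of length $\ell$ can
be numbered $e^0, \ldots, e^\ell$ so that $e^{j-1}_j \leq e^j_j$ for all
$j \in [\ell]$. Then any integers $f_1, \ldots, f_\ell$ with
$e^{j-1}_j \leq f_j \leq e^j_j$ form a strictly increasing sequence.
\end{lemma}

\begin{proof}
For $j = 1, \ldots, \ell$ in turn, let $e^{j-1}$ be a member with least $j$-th entry
among those not yet numbered. Let $e^\ell$ be the remaining member. For the second
assertion, $f_j \leq e^j_j < e^j_{j+1} \leq f_{j+1}$.
\end{proof}

The third lemma says that, without changing the image of a full loop, we can
prescribe its letters on any sparse set of positions. For this we enlarge the set of
allowed letters, in a way that depends only on the content. Given
$\overline{A} \subseteq \Sigma \times \N$, a word $w$ \emph{obeys} $\overline{A}$ on
a set of positions if $(w[i],i) \in \overline{A}$ for all $i$ in that set. When no
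set is specified, we mean all positions of $w$.

\begin{lemma}
\label{lem:flexible}
Let $A$ be the content of a non-empty loop. There is a set
$\overline{A} \subseteq \Sigma \times \N$ with the following properties.
\begin{enumerate}
\item[(a)] Whether $(a,i) \in \overline{A}$ depends only on $a$ and $i \bmod s$, and
every loop of content included in $A$ obeys $\overline{A}$.
\item[(b)] Let $\alpha$ be $A$-full and let $n$ be a multiple of $s$. Let
$0 = i_0 < i_1 < \cdots < i_{r+1} = n$, with $r \geq 0$ and all consecutive
differences at least $3|\alpha|$, and let $(a_j,i_j) \in \overline{A}$ for
$j \in [r]$. Then some $w \in \Sigma^n$ obeys $\overline{A}$ and satisfies
$\varphi(w) = \varphi(\alpha)$ and $w[i_j] = a_j$ for all $j \in [r]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i \in [s]$, let $A(i) = \{a \in \Sigma \mid (a, i \bmod s) \in A\}$. For
$0 \leq i \leq s$, let $Y_i = \varphi(A(1) \cdots A(i)) \subseteq M$. There are
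$i < i' \leq 2^{|M|}$ with $Y_i = Y_{i'}$. The number $\ell = i' - i$ divides $s$.
Define
\[
\overline{A} = \{(a,j) \mid a \in A(j') \text{ for some } j' \in [s]
\text{ with } j' \equiv j \!\!\pmod{\ell}\} .
\]
Property~(a) is clear.

Let $\gamma$ be a loop of content $A$ and let $c \geq 0$. The prefix of length $i$
of $\gamma$ has its image in $Y_i = Y_i\,\varphi(A(i+1) \cdots A(i'))^c$. So we can
replace it by a word of $A(1) \cdots A(i)\,(A(i+1) \cdots A(i'))^c$ with the same
image. The resulting word $\gamma_c$ has length $|\gamma| + c\ell$, has the same
image as $\gamma$, and obeys $\overline{A}$.

To prove~(b), write $\alpha = \mu\gamma\nu$ as in~\eqref{eq:pump}, with
$\cont(\gamma) = A$, and consider
\[
w = \mu\, \gamma_{c_0}\, \gamma\, \gamma_{c_1}\, \gamma \cdots \gamma\,
\gamma_{c_r}\, \nu .
\]
This word has image $\varphi(\alpha)$. It obeys $\overline{A}$, since each displayed
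factor does and has length divisible by $\ell$. In the $j$-th of the $r$ plain
copies of $\gamma$, select a letter $a_j$ at a position congruent to $i_j$ modulo
$\ell$. When all $c_j$ are $0$, the consecutive differences between $0$, the
selected positions and $|w|$ are at most $3|\alpha|$, and they are congruent modulo
$\ell$ to the numbers $i_{j+1} - i_j$. Increasing $c_j$ by one adds $\ell$ to the
corresponding difference and leaves the others unchanged. So we can make each
difference equal to $i_{j+1} - i_j$.
\end{proof}

\subsection{Twins are confusable}

\begin{proposition}
\label{ptn:confusable}
If $U$ and $V$ are $(s,p)$-twins, then $(\varphi(U),\varphi(V))$ is confusable.
\end{proposition}

The idea is to lay out the common shape of $U$ and $V$ along a long input, in many
ways. By Ramsey's theorem, many layouts allow the program to output the same short
subwords. By Lemma~\ref{lem:exchange}, all these subwords can be forced together by
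prescribing a few letters that are far apart. By Lemma~\ref{lem:flexible}, such a
prescription is compatible with both images. Ramsey's theorem is a classical tool
for lower bounds on programs; see for instance~\cite{BS}.

\begin{proof}
Use the notation of Definition~\ref{def:twins} and fix $\Delta$ and $k$. Let $K$ be
the number of words of length at most $k$ over $\Delta$, and set $R = (k+1)K$. Let
$d$ be a multiple of $ps$ that is at least $3|\alpha_j|$ and $3|\alpha'_j|$ for all
$j$. Let $n = Nd$, where $N$ is large enough in terms of $q$, $k$ and $\Delta$, and
let $\Psi$ be a $\Delta$-program on $\Sigma^n$.

Let $z$ be one of the $z_j$ or $z'_j$. Apply~\eqref{eq:pump} to its factorisation
into words of length $s$, and fix the resulting $z = \mu\gamma\nu$. Then $|\gamma|$
divides $ps$. So, for every positive multiple $l$ of $d$, there is a word
$z^{\langle l \rangle} \in \mu\gamma^+\nu$ of length $l$. It has the same image and
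the same content as $z$. For $l \leq n$, its first $l-d$ letters are those of
$z^{\langle n \rangle}$, and so are its last $l-d$ letters.

\paragraph{Frames.}
A \emph{frame} $h$ is a set of \emph{cuts} $h_1 < \cdots < h_{2q}$ taken from
$\{d, 2d, \ldots, (N-1)d\}$. We put $h_0 = 0$ and $h_{2q+1} = n$. The interval
$(h_{2j-1},h_{2j}]$ is meant for $\alpha_j$, and $(h_{2j},h_{2j+1}]$ for $z_j$. A
word $w \in \Sigma^n$ \emph{fits} $h$ if
\begin{enumerate}
\item[(i)] for each $j \in [q]$, it obeys $\overline{A_j}$ on
$(h_{2j-2},h_{2j+1}]$;
\item[(ii)] its first $h_1 - d$ letters are those of $z_0^{\langle n \rangle}$, and
its last $n - h_{2q} - d$ letters are those of $z_q^{\langle n \rangle}$.
\end{enumerate}
Let $T(h)$ be the set of words $t$ of length at most $k$ such that
$t \sub \Psi(w)$ for some $w$ that fits $h$. For each $t \in T(h)$, fix such a word
$w^{h,t}$ and an occurrence $e^{h,t}$ of $t$ in $\Psi(w^{h,t})$. This occurrence is
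an increasing sequence of indices of instructions. Let $W(h)$ be the set of input
positions queried by the instructions of all the $e^{h,t}$, so that
$|W(h)| \leq kK$.

\paragraph{Applying Ramsey's theorem.}
Colour each $(2q+1)$-element subset $X$ of $\{d, 2d, \ldots, (N-1)d\}$ by the list
of the pairs
\[
\bigl(\, T(X \setminus \{x\}),\ |W(X \setminus \{x\}) \cap [x]| \,\bigr) ,
\]
for $x \in X$ in increasing order. The number of colours is bounded in terms of
$q$, $k$ and $\Delta$. Let $c = 2q(R+1)$. For $N$ large enough, Ramsey's
theorem~\cite{Ramsey} gives a set $x_0 < x_1 < \cdots < x_{3c+3}$ all of whose
$(2q+1)$-element subsets have the same colour.

From now on we only use frames with cuts among $x_3, x_6, \ldots, x_{3c}$. They all
have the same set $T(h) = T$, as we see by adding $x_{3c+3}$ to them. Call
$(x_{3i-1},x_{3i+1}]$ the \emph{cell} of the cut $x_{3i}$. If neither $x_i$ nor
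$x_{i+1}$ is a cut of $h$, comparing the colours of $h \cup \{x_i\}$ and
$h \cup \{x_{i+1}\}$ shows that $W(h)$ does not meet $(x_i,x_{i+1}]$. Therefore
\begin{equation}
\label{eq:cells}
\text{every position of $W(h) \cap (x_0,x_{3c+3}]$ lies in the cell of a cut of
$h$.}
\end{equation}
A position in a cell is at distance at least $d$ from all other cells.

Distribute the $c$ available cuts among frames $g, h^1, \ldots, h^R$ so that, for
each $j \in [q]$,
\[
g_{2j-1} < h^1_{2j-1} < h^1_{2j} < \cdots < h^R_{2j-1} < h^R_{2j} < g_{2j} .
\]

\paragraph{Forcing all of $T$.}
Allot to each $t \in T$ its own $|t|+1$ frames among $h^1, \ldots, h^R$. Apply
Lemma~\ref{lem:exchange} to the corresponding occurrences $e^{h,t}$, and take each
$f_i$ at the upper end of its range. We obtain an increasing sequence of $|t|$
instructions whose $i$-th member is $e^{h,t}_i$, for a frame $h$ that is different
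for each $i$. This instruction outputs $t[i]$ as soon as the input agrees with
$w^{h,t}$ at the position it queries. Call this condition on one letter of the
input a \emph{requirement}. Each frame $h^r$ gives rise to at most one requirement,
and if $w$ meets all requirements, then every word of $T$ is a subword of $\Psi(w)$.

By~(ii), the requirements at positions outside $(x_0,x_{3c+3}]$ are met by every
word that fits $g$. By~\eqref{eq:cells}, any other requirement, coming from $h^r$,
asks for a letter $a$ at a position $i$ in the cell of $h^r_{2j-1}$ or of
$h^r_{2j}$, for some $j$. Then $i \in (g_{2j-1},g_{2j}]$, and
$(a,i) \in \overline{A_j}$ by condition~(i) for $h^r$. Distinct requirements of this
kind lie in distinct cells. So their positions are at distance at least $d$ from one
another and from the cuts of $g$.

Define $u \in \Sigma^n$ as follows. For $0 \leq j \leq q$, fill $(g_{2j},g_{2j+1}]$
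with the word $z_j^{\langle l \rangle}$ of the right length. For $j \in [q]$, fill
$(g_{2j-1},g_{2j}]$ with a word of image $\varphi(\alpha_j)$ that obeys
$\overline{A_j}$ and meets the requirements in this interval. Such a word exists by
Lemma~\ref{lem:flexible}, all cuts being multiples of $s$.

Then $\varphi(u) = \varphi(U)$. Moreover, $u$ fits $g$ and meets all requirements.
So the set of subwords of length at most $k$ of $\Psi(u)$ contains $T$ and is
contained in $T(g) = T$. Since $z'_0 = z_0$ and $z'_q = z_q$, the same construction
with the $z'_j$ and $\alpha'_j$ gives $v \in \Sigma^n$ with
$\varphi(v) = \varphi(V)$ for which this set is also $T$. Hence
$\Psi(u) \sim_k \Psi(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Condition~(2) implies~(1) by Theorem~\ref{thm:main}. For the converse, let $k$ be
given by Proposition~\ref{ptn:twins} for the present $s$ and $p$, and let
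\[
L = \{v \in \Sigma^* \mid \widehat{u} \approx_k \widehat{v}
\text{ for some } u \in L_1\} .
\]
This language contains $L_1$ and is modular threshold dot-depth one by
Lemma~\ref{lem:tests}. We show that under~(1) it is disjoint from $L_2$.

Suppose that $\widehat{u} \approx_k \widehat{v}$ with $u \in L_1$ and $v \in L_2$.
By~(1) we have $u \neq v$. By Proposition~\ref{ptn:twins},
Proposition~\ref{ptn:confusable} and Lemma~\ref{lem:product}, the pair
$(\varphi(u),\varphi(v))$ is confusable. Let $\Delta$, $k'$ and $(\Psi_n)_n$ be given
by Proposition~\ref{ptn:simon} for the separator in~(1). For some $n$ there are
$u', v' \in \Sigma^n$ with the same images as $u, v$ and with
$\Psi_n(u') \sim_{k'} \Psi_n(v')$. But then $u' \in L_1$ and $v' \in L_2$, while the
separator contains both or neither. This is a contradiction.

So both conditions are equivalent to $L \cap L_2 = \emptyset$. The number $k$ is
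computable, and the finitely many $\approx_k$-classes are effectively regular. Hence
one can compute $L$ and test this condition.
\end{proof}

\section{Non-regular Languages}
\label{sec:nonregular}

We now show that~\eqref{eq:conjecture} is not the restriction to regular languages
of an equality between complexity classes.

\begin{theorem}
\label{thm:strict}
There is a language in $\Prog{\DA} \cap \Prog{\JD}$ that is not recognised by any
sequence of programs over a monoid in $\J$. In particular,
$\Prog{\J} \subsetneq \Prog{\DA} \cap \Prog{\JD}$.
\end{theorem}

For $N \geq 1$, consider the complete $N$-ary tree of depth $N$. A node counts as
one of its own \emph{ancestors}, and the nodes \emph{below} it are its proper
descendants. To each node $v$ we attach two Boolean variables $x_v$ and $y_v$. An
assignment to all these variables is written, in some fixed order, as a word of
length $n_N$ over $\{0,1\}$. The language $L$ consists of those assignments, for all
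$N$, in which no \emph{forbidden pair} has both its variables equal to $1$. The
forbidden pairs are
\begin{itemize}
\item $\{x_u,x_v\}$, where neither of $u$ and $v$ is an ancestor of the other;
\item $\{y_u,x_v\}$, where $u$ is an ancestor of $v$.
\end{itemize}

\subsection{Upper bounds}

At each length, the complement of $L$ has both a $2$-DNF and a decision tree of
bounded rank. These two models were related to programs by Gavald\`a and
Th\'erien~\cite{GT}. We give the programs directly. At lengths other than the $n_N$,
they reject everything.

\begin{lemma}
$L \in \Prog{\DA} \cap \Prog{\JD}$.
\end{lemma}

\begin{proof}
For each forbidden pair, output the values of its two variables and then a $0$. The
input is in $L$ if and only if the output has no factor $11$, which is a dot-depth
one condition.

For $\DA$ we use the alphabet $\Delta = \{e, \#, \top, \bot\}$. Every instruction
outputs $e$ on reading $0$, so we only specify its output on reading $1$. Go through
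the nodes $v$ by non-increasing depth. For each of them, first query $x_v$, with
output $\top$. Then query, with output $\#$, every variable that forms a forbidden
pair with $x_v$. Finally query $x_v$ again, with output $\bot$.

Let $v$ be the first node in this order with $x_v = 1$, if there is one. If no
forbidden pair containing $x_v$ is set to $1$, then all $u$ with $x_u = 1$ are
ancestors of $v$, and $y_u = 0$ for all ancestors $u$ of $v$, so the input is in $L$.
Hence the input is outside $L$ if and only if the output is in
$\{e,\#\}^* \top e^* \# \Delta^*$. The only cycles in the minimal automaton of this
language are self-loops. So its syntactic monoid is $\mathcal{R}$-trivial, and thus
in $\DA$. Both programs have quadratic length.
\end{proof}

\subsection{Lower bound}

The next proposition completes the proof of Theorem~\ref{thm:strict}. We walk down
the tree, fixing the variables we leave behind, and show that we can always force a
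new short subword to appear in the output.

\begin{proposition}
No sequence of programs over a monoid in $\J$ recognises $L$.
\end{proposition}

\begin{proof}
Suppose otherwise, and let $\Delta$, $k$ and $(\Psi_n)_n$ be given by
Proposition~\ref{ptn:simon}. Let $K$ be the number of words of length at most $k$
over $\Delta$. Set $C = 2^kK$ and $H = kC+1$. Choose $N$ larger than $2k(k+1)HC$ and
than $2H(K+1)$, and let $\Psi = \Psi_{n_N}$.

A \emph{state at the node $r$} is an assignment $\sigma$ to the variables of all
nodes that are not below $r$, in which $x_v = 1$ only for ancestors $v$ of $r$, and
$y_v = 0$ for all ancestors $v$ of $r$. Completing it with zeros gives an input
$\sigma^0 \in L$. Let $G(\sigma)$ be the set of subwords of length at most $k$ of the
word output by the instructions that query variables assigned by $\sigma$.

\begin{claim}
\label{clm:grow}
Every state $\sigma$ at a node $r$ of depth at most $N - 2H$ extends to a state
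$\sigma'$, at a node at most $2H$ levels below $r$, such that
$G(\sigma') \supsetneq G(\sigma)$.
\end{claim}

Starting at the root, we can apply the claim $K+1$ times. This is absurd, because
each set $G(\sigma)$ has at most $K$ elements. It remains to prove the claim.

Suppose first that $\Psi(\sigma^0)$ has a subword of length at most $k$ outside
$G(\sigma)$. An occurrence of it queries at most $k < N$ variables. So $r$ has a
child $r'$ below which none of these variables lies, and the restriction of
$\sigma^0$ to a state at $r'$ is as required.

We may thus assume that $G(\sigma)$ is exactly the set of subwords of length at most
$k$ of $\Psi(\sigma^0)$. As $\sigma^0 \in L$, on every input that extends $\sigma$
and is not in $L$, the output has a subword of length at most $k$ outside
$G(\sigma)$.

\paragraph{The construction.}
Starting from $\sigma_0 = \sigma$ and $r_0 = r$, we build states
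$\sigma_1, \ldots, \sigma_H$ at nodes $r_1, \ldots, r_H$, each extending the previous
one. Stage $i$, for $0 \leq i < H$, goes as follows.

For each child $b$ of $r_i$, let $w^b$ be obtained from $\sigma_i^0$ by setting
$x_b = y_b = 1$. Then $w^b \notin L$. Fix a word $t \notin G(\sigma)$ of length at
most $k$ and an occurrence $e^b$ of $t$ in $\Psi(w^b)$. The \emph{colour} of $b$ is
$(t,P)$, where $P$ is the set of those $j$ for which the instruction $e^b_j$ queries
$y_b$. There are at most $C$ colours, so some set $B_i$ of at least $N/C$ children
has a single colour $(t,P)$. We call it the colour of stage $i$.

Choose $c_i \in B_i$ with the following property.
\begin{itemize}
\item[$(\ast)$] For each earlier stage $i'$ of the same colour and each $j \in P$,
there are at least $k+1$ nodes $b \in B_i$ such that $e^b_j$ lies strictly between
$e^{c_{i'}}_j$ and $e^{c_i}_j$.
\end{itemize}
To see that this is possible, fix $i'$ and $j$. The instructions $e^{c_{i'}}_j$ and
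$e^b_j$, for $b \in B_i$, query different variables, so they are all distinct. Only
the $k+1$ nodes $b$ with $e^b_j$ nearest to $e^{c_{i'}}_j$ on each side are ruled
out. In total, at most $2(k+1)kH < |B_i|$ nodes are ruled out.

Let $r_{i+1}$ be a child of $c_i$ such that $e^{c_i}$ queries no variable below
$r_{i+1}$. Extend $\sigma_i$ to a state $\sigma_{i+1}$ at $r_{i+1}$ as follows. Set
$x_{c_i} = 1$. Set $y_b = 1$ for all $b \in B_i \setminus \{c_i\}$ such that
$e^{c_i}$ does not query $y_b$. Set all other newly assigned variables to $0$. Under
$\sigma_{i+1}$, and hence under $\sigma_H$, the following two facts hold.
\begin{enumerate}
\item[(a)] For $j \in [|t|] \setminus P$, the instruction $e^{c_i}_j$ outputs $t[j]$.
Indeed, the variable it queries is assigned and has the same value as in $w^{c_i}$.
\item[(b)] For $j \in P$ and each earlier stage $i'$ of the same colour, some
instruction between $e^{c_{i'}}_j$ and $e^{c_i}_j$ queries an assigned variable and
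outputs $t[j]$. Indeed, $e^{c_i}$ queries at most $k$ variables, so one of the $k+1$
nodes $b$ given by~$(\ast)$ has $y_b = 1$, and we can take $e^b_j$.
\end{enumerate}

\paragraph{The new subword.}
Since $H > kC$, some colour $(t,P)$ is shared by at least $|t|+1$ stages. Apply
Lemma~\ref{lem:exchange} to the occurrences $e^{c_i}$ of $|t|+1$ of these stages.
By~(a) for $j \notin P$ and by~(b) for $j \in P$, the $j$-th range in that lemma
contains an instruction $f_j$ that queries a variable assigned by $\sigma_H$ and
outputs $t[j]$. The $f_j$ are increasing, so
$t \in G(\sigma_H) \setminus G(\sigma)$. As $r_H$ is $2H$ levels below $r$, this
proves Claim~\ref{clm:grow}, and with it the proposition.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Whether the task is to recognise regular languages or to separate them, programs
over monoids in $\J$ are exactly as powerful as threshold dot-depth one languages
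with positional modular counting. Beyond looking at positions modulo a constant, at
subwords and at the two ends of the input, the only technique they need is to read
short blocks three times.

Some questions remain. The decision procedure of Theorem~\ref{thm:separation} is very
expensive, and we do not know the complexity of the problem. We have not determined
which regular languages are recognised when the parameter $k$ of
Proposition~\ref{ptn:simon} is fixed. Finally, Theorem~\ref{thm:strict} rules out the
most natural description of the whole class $\Prog{\J}$, and it would be interesting
to find a correct one in terms of decision trees, like that of $\Prog{\DA}$
in~\cite{GT}.

\end{document}
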